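# Critical field for Bloch oscillations in a one-dimensional lattice with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a tight-binding electron performs Bloch oscillations in a random potential with power spectrum $1/k^\alpha$. For a chain of $N$ sites in a field $F\propto N^{-\beta}$, we prove that the threshold is $\beta_c=\min\{\max(\alpha-1,0),1\}$. For $\beta<\beta_c$ the centroid follows the clean Bloch motion with its full amplitude. For $\beta>\beta_c$ it does not move on the scale $1/F$. The proof rests on a general criterion: the acceleration theorem holds in any stationary, locally flat potential whose mean-square force is small compared with $F$, even if it is large compared with $F^2$. At fixed field we also find the late-time amplitude exactly. It is the same for all $\alpha>1$ and decays as the inverse square root of the packet width. It therefore does not measure the distance between mobility edges, contrary to the proposal of Domínguez-Adame *et al.* [Phys. Rev. Lett. **91**, 197402 (2003)].

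---

Uncorrelated disorder localizes all states of a one-dimensional lattice [1], but correlations can weaken this effect. For site energies with spectrum $1/k^\alpha$, de Moura and Lyra found extended states between two mobility edges when $\alpha>2$ [2]. Domínguez-Adame *et al.* then simulated the biased chain [3]. They concluded that Bloch oscillations set in at $\alpha=2$ and that their late-time amplitude gives the width of the extended phase. This picture was carried over to optical absorption [4], and it is still quoted in the literature [5,6]. The zero-field transition, however, has been contested. Normalizing the potential suppresses its local fluctuations as $N$ grows, which leads to a localization length $\xi\propto N^{\alpha-1}$ [7], and numerical and perturbative work places its divergence at $\alpha=1$ [8]. For other types of disorder, the damping of Bloch oscillations has been treated perturbatively [9], and simulations identify $F\xi$ as the parameter separating Stark from Anderson localization [10]. Rigorous work on perturbed ladders establishes localization [11], which does not decide whether a packet oscillates.

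In this Letter we locate the boundary of the Bloch regime in terms of both $\alpha$ and the field, and we compute the residual amplitude. All results are proved analytically. To our knowledge, neither the boundary nor the general criterion behind it has been established before.

We use the dimensionless Hamiltonian of Ref. [3],

$$
H=K+\varepsilon-FX,\qquad K=-2\cos P,\qquad 0<F\le1 . \tag{1}
$$

Here $X$ is the site index and $(e^{iP}u)_n=u_{n+1}$. The velocity is $v=i[H,X]=2\sin P$, and $U(t)=e^{-iHt}$. On an open chain with an even number $N$ of sites, the energies are

$$
\varepsilon_n=\sum_{k=1}^{N/2}a_k\cos\Big(\frac{2\pi nk}{N}+\phi_k\Big),\qquad a_k\propto k^{-\alpha/2},\qquad \sum_k a_k^2=2, \tag{2}
$$

with $\alpha>0$ and independent uniform phases $\phi_k$. The initial state is $\psi_n\propto\exp[-(n-n_0)^2/4\sigma^2]$, with $n_0=N/2$ and $\sigma$ fixed. Its centroid at time $t$, measured from $n_0$, is $x(t)$. Brackets $\langle\dots\rangle$ denote disorder averages, $\delta_n$ is the state at site $n$, and $c,C$ are positive constants.

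In a clean infinite lattice $P$ grows as $P+Ft$. Hence $Fx(t)=2\kappa(1-\cos Ft)$, where $\kappa=\sum_n\psi_n\psi_{n+1}$ is close to 1 for a broad packet. The question is how much of this motion survives disorder. We answer it with three statements.

**(I)** *Consider a sequence of fields $F$ and stationary random potentials on the infinite lattice. Put $D=\langle(\varepsilon_1-\varepsilon_0)^2\rangle$, and suppose that*

$$
D/F\to0,\qquad \max_{|n|\le1/F}|\varepsilon_n-\varepsilon_0|\to0\ \text{ in probability}. \tag{3}
$$

*Then for every fixed $\varphi\in\ell^1$ and every $T>0$,*

$$
\sup_{0\le t\le T/F}\big\langle\|(U(t)^\dagger e^{iP}U(t)-e^{i(P+Ft)})\varphi\|^2\big\rangle\to0 .
$$

**(II)** *For the potential (2), let $F=F_0N^{-\beta}$ with $0<F_0\le1$ and $\beta\ge0$, and let $\beta_c=\min\{\max(\alpha-1,0),1\}$. For all $T,M>0$, as $N\to\infty$,*

$$
\Big\langle\sup_{0\le t\le T/F}|Fx(t)-2\kappa(1-\cos Ft)|\Big\rangle\to0\quad\text{if }\beta<\beta_c, \tag{4a}
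$$

$$
\Big\langle\sup_{0\le t\le N^M}|Fx(t)|\Big\rangle\to0\quad\text{if }\beta>\beta_c. \tag{4b}
$$

*For $\alpha>1$, Eq. (4a) holds whenever $FN^{\beta_c}\to\infty$.*

**(III)** *For the potential (2) with $\alpha>1$ and $F$ fixed, let $\operatorname{Var}x$ be the variance of $x(t)$ over infinite time. As $N\to\infty$, in probability,*

$$
\operatorname{Var}x\to\frac{2}{F^2}\sum_m|c_mc_{m+1}|^2,\qquad c_m=\sum_nJ_{m-n}(2/F)\,\psi_{n_0+n}, \tag{5}
$$

*where $J_m$ is the Bessel function.*

We begin with (I). Expanding $U$ in the hopping gives, for any potential and also on finite chains,

$$
|U_{nm}(t)|\le e^{4|t|-|n-m|}. \tag{6}
$$

Call an operator $A$ covariant if translating the potential translates $A$. For such operators we use the norm per site [12], $\|A\|_*^2=\langle\|A\delta_0\|^2\rangle$. We also write $A_\tau=U(\tau/F)^\dagger AU(\tau/F)$.

Stationarity gives $\langle|A_{n0}|^2\rangle=\langle|A_{0,-n}|^2\rangle$. The same identity holds for $AU$, because a translation changes the field term only by a constant. Therefore, for covariant $A$ and $B$,

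$$
\|A^\dagger\|_*=\|A_\tau\|_*=\|A\|_*,\qquad \|AB\|_*,\ \|BA\|_*\le\|B\|\,\|A\|_*, \tag{7}
$$

where $\|B\|$ is a deterministic bound on the operator norm. Moreover, $\|f(P)\|_*=\|f\|_2$ for the normalized measure on $(-\pi,\pi)$, and $\langle\|A\varphi\|^2\rangle^{1/2}\le\|\varphi\|_1\|A\|_*$. It thus suffices to prove (I) in the norm $\|\cdot\|_*$.

Since $\|[\varepsilon,e^{iP}]\|_*=\sqrt D$, the Heisenberg equation gives

$$
\|(e^{iP})_\tau-e^{i\tau}e^{iP}\|_*\le\tau\sqrt D/F .
$$

This settles subsequences on which $F$ is bounded below, so we assume $F\to0$. In general this elementary bound requires $D\ll F^2$. To reach $D\ll F$, we first show that the potential does not reflect waves away from the band edges, and then show that the edges take care of themselves.

The first step is a sum rule of the Deift–Killip type [13]. For potentials of square-summable variation the method is due to Denisov [14]. We derive the quantitative form that we need.

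Fix $0<b<1/2$. Let $V_n$ be real, constant near $+\infty$ and near $-\infty$, with

$$
|V_n|\le b,\qquad \mathcal V=\sum_n(V_{n+1}-V_n)^2\le1 .
$$

Let $z$ lie in the half disc $|z|\le E_0=2-2b$, $y=\operatorname{Im}z\ge0$. Define $\zeta_n$ by $\zeta_n+\zeta_n^{-1}=V_n-z$ and $\operatorname{Im}\zeta_n>0$. With constants depending only on $b$,

$$
\operatorname{Im}\zeta_n\ge c,\qquad |1-\zeta_n^2|\ge c,\qquad |\zeta_n|\le e^{-cy}.
$$

For real $z=E$ we have $\zeta_n=e^{ik_n}$, where $k_n\in(0,\pi)$ is the local wave number.

Let $u$ solve $(K+V)u=zu$ and be proportional to $\zeta_\infty^{\,n}$ near $+\infty$. The ratios $\rho_n=u_{n+1}/u_n$ obey

$$
\rho_{n-1}^{-1}=V_n-z-\rho_n . \tag{8}
$$

They are analytic, continuous up to the real axis, and satisfy $\operatorname{Im}\rho_n>0$. Also $\rho_n=G_{>n}(n+1,n+1)$, where $G_{>n}$ is the resolvent on the sites beyond $n$. Together with (8), this gives $cy\le|\rho_n|\le1/y$. Comparing with the constant potential $V_n$ through the resolvent identity, we get

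$$
|\rho_n-\zeta_n|\le\frac1y\sum_{m>n}|V_m-V_n|e^{-cy(m-n)}\le\frac C{y^2}\sum_{r\ge0}e^{-cyr}|V_{n+r+1}-V_{n+r}| .
$$

By Young's inequality, $\chi_n=\rho_n/\zeta_n-1$ satisfies $\sum_n|\chi_n|^2\le Cy^{-6}\mathcal V$.

Equation (8) is equivalent to $(1+\chi_{n-1})(1-\zeta_n^2\chi_n)=\zeta_n/\zeta_{n-1}$. Put $\lambda_n=\zeta_n^2/(1-\zeta_n^2)$ and $\Theta(\zeta)=\ln\zeta-\frac12\ln(1-\zeta^2)$, with principal logarithms. Dividing by $1-\zeta_n^2$, we find

$$
\chi_{n-1}=\lambda_n\chi_n-\lambda_{n-1}\chi_{n-1}+\Theta(\zeta_n)-\Theta(\zeta_{n-1})+O\big(|\chi_n|^2+|\chi_{n-1}|^2+|V_n-V_{n-1}|^2\big).
$$

The linear terms telescope, and $|\ln\rho_n-\ln\zeta_n-\chi_n|\le C|\chi_n|^2/y$. Consequently the two analytic functions

$$
\Phi=\sum_{n\ge0}(\ln\rho_n-\ln\zeta_n)-\Theta(\zeta_\infty)+\Theta(\zeta_0),\qquad
\Psi=\ln\frac{\rho_0-\zeta_0^{-1}}{\zeta_0-\zeta_0^{-1}}
$$

are bounded by $Cy^{-7}\sqrt{\mathcal V}$. For $\Psi$ we used that the numerator and denominator both have imaginary part at least $c$.

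On the real axis the current $|u_n|^2\operatorname{Im}\rho_n$ is independent of $n$. This gives $2\operatorname{Re}\Phi=\ln(\operatorname{Im}\rho_0/\sin k_0)$. Now multiply $\Psi-\Phi$ by $(E_0^2-z^2)^7$, which is $O(y^7)$ on the semicircle, and apply Cauchy's theorem. The real part of the result is

$$
\int_{-E_0}^{E_0}(E_0^2-E^2)^7\ln\Big[1+\frac{|\rho_0-e^{ik_0}|^2}{4\sin k_0\operatorname{Im}\rho_0}\Big]dE\le C\sqrt{\mathcal V}. \tag{9}
$$

Thus, as $\mathcal V\to0$, we have $\rho_n-e^{ik_n}\to0$ in measure on $I=[-2+3b,2-3b]$, uniformly in $n$. By reflection the same holds for $\rho_n^-=u^-_{n-1}/u^-_n$, where $u^-$ is the solution that is outgoing at $-\infty$.

We next convert (9) into a statement about dynamics. We use the standard scattering expansion for $\tilde H=K+V$ [15]. There are multiples $e_+$ of $u$ and $e_-$ of $u^-$ such that

$$
(g_+,g_-)\mapsto\sum_\pm\int_Ig_\pm e_\pm\,dE
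$$

maps $L^2(I)\oplus L^2(I)$ unitarily onto the spectral subspace of $I$, and turns $\tilde H$ into multiplication by $E$. The local density of states is

$$
|e_+(n)|^2+|e_-(n)|^2=\frac1\pi\operatorname{Im}\frac1{V_n-E-\rho_n-\rho_n^-}. \tag{10}
$$

Take any sequence of potentials with $\mathcal V\to0$ and any sequence of sites $n$. Pass to a subsequence on which $V_n$ converges. By (9), the density (10) converges in measure to the free density $(2\pi\sin k_n)^{-1}$. Its integral over $I$ converges to the free value too, because the potential becomes constant near $n$ and the spectral measures converge weakly. By Scheffé's lemma the convergence holds in $L^1(I)$.

The functions $|e_\pm(n)|^2$ are therefore uniformly integrable. Combining this with (9), we obtain $e_\pm(n+r)-e^{\pm irk_n}e_\pm(n)\to0$ in $L^2(I)$ for each fixed $r$. Since $\|e_\pm(n)\|_{L^2(I)}\le1$, we may sum a Fourier series. For every smooth periodic $h$,

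$$
\sup_n\big\|(h(P)e_\pm)(n)-h(\pm k_n)e_\pm(n)\big\|_{L^2(I)}\to0 . \tag{11}
$$

Suppose now that $V_0=0$. Let $h$ be smooth and supported on negative momenta. Let $f$ be smooth and supported on positive momenta $p$ for which $-2\cos p$ lies in the interior of $I$. As $\tilde H\to K$ strongly, the part of $f(P)\delta_0$ with energies outside $I$ tends to zero. By (11) its component $g_-$ tends to zero, while $|g_+|^2$ is uniformly integrable.

Up to an arbitrarily small error in norm, we may thus replace $f(P)\delta_0$ by $\varphi=\int_Ige_+\,dE$, with $g$ bounded uniformly along the sequence. Plancherel's theorem and (11) give

$$
\int_{-\infty}^{\infty}|(h(P)e^{-i\tilde Ht}\varphi)_n|^2dt=2\pi\int_I|g|^2\,|(h(P)e_+)(n)|^2dE\to0,
$$

uniformly in $n$. Let $\ell\to\infty$ and sum over $|n|\le\ell$. By (6), the weight of $h(P)e^{-i\tilde Ht}f(P)\delta_0$ on the remaining sites vanishes for $|t|\le\ell/8$. Hence

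$$
\frac1\ell\int_{-\ell/8}^{\ell/8}\|h(P)e^{-i\tilde Ht}f(P)\delta_0\|^2dt\to0 . \tag{12}
$$

The same holds with the signs of the momenta exchanged.

To apply (12), take $\ell=\lfloor b/2F\rfloor$. Set $V_n=\varepsilon_n-\varepsilon_0-Fn$ for $|n|\le\ell$, and continue it by constants. By (3), $|V|\le b$ with probability tending to one, and $\langle\mathcal V\rangle\le4\ell(D+F^2)\to0$. By (6) and Duhamel's formula, $\tilde H$ and $H-\varepsilon_0$ evolve $f(P)\delta_0$ in asymptotically the same way for $|t|\le\ell/8$. So (12) holds for $H$, in probability and therefore in the mean.

By (7), we may let $h$ approach in $L^2$ the indicator of the half zone opposite to $f$. Write $\Xi=\operatorname{sgn}P$. If $f$ is supported on positive momenta, then

$$
\|(\Xi_\tau-\Xi)f(P)_\tau\|_*^2=4\big\langle\|1_{P<0}\,U(-\tau/F)f(P)\delta_0\|^2\big\rangle,
$$

and similarly for negative momenta. We conclude that for every smooth $f$ vanishing near $0$ and $\pi$, there is $\tau_0>0$ such that

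$$
\int_0^{\tau_0}\|(\Xi_\tau-\Xi)f(P)_\tau\|_*\,d\tau\to0 . \tag{13}
$$

It remains to pass through the band edges, where (9) gives no information. Define

$$
R_\tau(f)=f(P)_\tau-f(P)-\int_0^\tau f'(P)_s\,ds .
$$

Call $f$ *transported* if $\|R_\tau(f)\|_*\to0$ uniformly on bounded intervals of $\tau$. Since $\|R_\tau(f)\|_*\le2\|f\|_2+\tau\|f'\|_2$, transported functions form a closed subspace of the Sobolev space $H^1$ of the circle.

The function $K$ is transported. Indeed, energy conservation gives

$$
R_\tau(K)\delta_0=-U^\dagger(\varepsilon-\varepsilon_0)U\delta_0,
$$

and the left side has norm at most $4+2\tau$. For $\tau\le T$, the sites $|n|\le8T/F$ contribute at most $\max|\varepsilon_n-\varepsilon_0|$. This vanishes in probability by (3) and stationarity. By (6), the other sites contribute at most $D\sum_{|n|>8T/F}n^2e^{-|n|}\to0$ in mean square. Bounded convergence proves the claim.

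Now differentiate the powers of the bounded operator $K+\int_0^\tau v_s\,ds$, and use (7) to replace it by $K_\tau$. This shows that every polynomial in $K$ is transported. By closure, so is $g(K)$ for every smooth $g$.

Next let $f=\Xi g(K)$, with $g$ smooth and compactly supported in $(-2,2)$. We have the identity

$$
R_\tau(f)=\Xi R_\tau(g(K))+(\Xi_\tau-\Xi)g(K)_\tau-\int_0^\tau(\Xi_s-\Xi)\big(g'(K)v\big)_s\,ds .
$$

By (13), the function $r(\tau)=\|R_\tau(f)\|_*$ tends to zero in $L^1(0,\tau_0)$. The relation $R_{\tau+s}=R_\tau+(R_s)_\tau$ implies

$$
r(\tau)\le r(\tau+s)+r(s),\qquad r(\tau+s)\le r(\tau)+r(s).
$$

Averaging the first inequality over $0\le s\le\tau_0/2$ gives uniform convergence for $\tau\le\tau_0/2$. The second extends it to every bounded interval. So $f$ is transported.

The velocity $2\sin p$ is odd and vanishes at both band edges. It is therefore an $H^1$ limit of such functions $f$, and it is transported. Hence so is $e^{iP}=(-K+iv)/2$. Solving the linear equation that defines $R_\tau$, we get

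$$
(e^{iP})_\tau-e^{i\tau}e^{iP}=R_\tau(e^{ip})+i\int_0^\tau e^{i(\tau-s)}R_s(e^{ip})\,ds .
$$

The right side tends to zero, which proves (I).

We now turn to the potential (2), whose periodic extension is stationary. For $\alpha>1$,

$$
D=2\sum_ka_k^2\sin^2(\pi k/N)\le CN^{-\beta_c}.
$$

By the Paley–Zygmund theorem [16], $\sum_kk^{-\alpha/2}\cos(2\pi k\theta+\phi_k)$ converges uniformly in $\theta$ almost surely when $\alpha>1$. If one sequence of phases is used for all $N$, the potentials are therefore almost surely bounded and equicontinuous as functions of $n/N$.

Both conditions (3) follow when $FN^{\beta_c}\to\infty$. In that case $T/F=o(N)$, so by (6) the ends of the chain play no role. Integrating the velocity given by (I) yields (4a).

For $\alpha\ge2$, Eq. (4b) follows from $|x|\le N$. Let then $\alpha<2$. Choose $\ell=\lfloor N^{\beta_c+\delta}\rfloor$, with $\delta>0$ and $\beta_c+\delta<\min(\beta,1)$. We shall prove that

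$$
\Big\langle\sup_{0\le t\le N^M}|x(t)|\Big\rangle\le C\ell, \tag{14}
$$

which implies (4b).

The difficulty is that the $\varepsilon_n$ are strongly dependent. We first extract an independent component from them. Consider a window $|n|\le\ell$, with its center relabeled as $0$, and put $\mu^2=N^{-\beta_c}/\ln^4N$. We claim that for any $M'$ and large $N$ there is a coupling with

$$
\max_{|n|\le\ell}|\varepsilon_n-Y_n-\mu\gamma_n|\le N^{-M'}\quad\text{with probability at least }1-N^{-M'}. \tag{15}
$$

Here the $\gamma_n$ are independent standard Gaussians, independent of the vector $Y$.

To prove this, split the modes into blocks $k,\dots,k+r-1$ of fixed length $r=2d+2$. Put $q=2\pi k/N$ and $w_j=a_{k+j}/a_k$. By Taylor expansion, a block contributes

$$
a_k\operatorname{Re}\Big[e^{iqn}\sum_{s=0}^d\frac{(2\pi in/N)^s}{s!}Z_s\Big]+O\big((\ell/N)^{d+1}\big),\qquad Z_s=\sum_{j=0}^{r-1}w_j\,j^se^{i\phi_{k+j}} .
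$$

For $d$ large, the total error is below $N^{-M'}$.

Take all $w_j=1$, the first $d+1$ phases equal to $0$, and the others equal to $\pi/2$. At this point the differential of the map from the phases to $Z\in\mathbb C^{d+1}$ consists of two Vandermonde blocks, so it is invertible. By the inverse function theorem, the law of $Z$ dominates a fixed positive multiple of the uniform law on a fixed ball. This holds for all $w$ near 1, and thus for all but a bounded number of blocks.

The uniform law in turn dominates $2^{-r}$ times the law of $Z'+s_N(\Gamma,0,\dots,0)$. Here $Z'$ is uniform on the concentric ball of half the radius, and $s_N=c/\ln N$. The variable $\Gamma$ is an independent complex Gaussian with standard real and imaginary parts, conditioned on $|\Gamma|\le\ln N$.

By Doeblin's splitting, each block therefore has this form independently with a fixed positive probability. Call such blocks good. Removing the conditioning on all the $\Gamma$ costs probability at most $Ne^{-(\ln N)^2/2}$.

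Given all other variables, the $\Gamma$ contribute a Gaussian vector to the window. Its variance along a real vector $\eta$ is

$$
s_N^2\sum_{\rm good}a_k^2|\hat\eta(q)|^2,\qquad \hat\eta(q)=\sum_{|n|\le\ell}\eta_ne^{iqn}.
$$

Divide $[0,\pi]$ into equal intervals $Q$ of length between $1/8\ell$ and $1/4\ell$. By Chernoff's bound, each contains at least $cN/\ell$ good blocks, except with probability smaller than any power of $N$. Since $\|\hat\eta'\|_2\le\ell\|\hat\eta\|_2$,

$$
\sum_Q|Q|\min_Q|\hat\eta|^2\ge\int_0^\pi|\hat\eta|^2dq-\frac1{4\ell}\int_0^\pi\big|(|\hat\eta|^2)'\big|\,dq\ge\frac\pi2\|\eta\|^2 .
$$

Finally, $a_k^2\ge cN^{-1-\beta_c}/\ln N$ for all $k$. The covariance matrix therefore exceeds $\mu^2$ times the identity. Splitting off $\mu\gamma$ proves (15).

Independent noise localizes on top of any background. This is the mechanism of Kunz and Souillard [17], which we use in the representation-theoretic form of Ref. [18]. Let $\mathcal T(E)$ be the transfer matrix across the sites $1,\dots,\ell$ for the potential $Y_n-Fn+\mu\gamma_n$. We show that, for every real $E$,

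$$
\langle\|\mathcal T(E)\|^{-1}\rangle\le Ce^{-c\mu^2\ell}. \tag{16}
$$

The group $SL(2,\mathbb R)$ acts unitarily by $f(w)\mapsto f(\mathcal T^{-1}w)$ on even functions on $\mathbb R^2$ that are homogeneous of degree $-1$. The norm is

$$
\|f\|^2=\int_{\mathbb R}|f(\xi,1)|^2d\xi=\int_0^\pi|f(\cos\theta,\sin\theta)|^2d\theta .
$$

The diagonal matrix element in the unit vector $f_0=\pi^{-1/2}|w|^{-1}$ is at least $\|\mathcal T\|^{-1}$.

In the variable $\xi$, one lattice step acts as the inversion $\mathcal If(\xi)=|\xi|^{-1}f(-1/\xi)$, followed by a translation by the site energy minus $E$. Averaging over $\gamma_n$ inserts the Fourier multiplier $\mathcal G=e^{-\mu^2k^2/2}$, which commutes with translations. The average in (16) is thus at most $\|\mathcal{GIG}\|^{\lfloor\ell/2\rfloor}$.

Let $\Pi$ project on the frequencies $|k|>\pi/32$. For a unit vector $h$, Cauchy–Schwarz shows that $(1-\Pi)h$ has norm at most $1/4$ on $[-1,1]$. Since $\mathcal I$ exchanges this interval with its complement, one of $h$ and $\mathcal Ih$ has norm at least $1/\sqrt2$ there. Hence

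$$
\|\Pi h\|^2+\|\Pi\mathcal Ih\|^2\ge\|h\|^2/5 .
$$

We also have $\|\mathcal Gf\|^2\le\|f\|^2-c\mu^2\|\Pi f\|^2$. Applying this to $f$ and to $\mathcal Ih$, with $h=\mathcal Gf$, gives

$$
\|\mathcal{GIG}f\|^2\le\|f\|^2-\tfrac c5\mu^2\|h\|^2\le\|f\|^2-\tfrac c5\mu^2\|\mathcal{GIG}f\|^2 .
$$

This proves (16). Its right side is smaller than any power of $N$.

Let $G$ be the resolvent of the window at $z=E\pm iy$, with $y=N^{-M}$, first for the Gaussian potential. Then $|G(\ell,0)|=|G(0,0)|/|\Delta(z)|$, where $\Delta$ is the characteristic polynomial of the sites $1,\dots,\ell$.

Up to sign, the entries of $\mathcal T(E)$ are the characteristic polynomials of this segment with zero, one or both end sites removed. Their zeros are real, so their moduli increase from $E$ to $z$. Removing an end site multiplies such a polynomial by a diagonal Green function, which is bounded by $1/y$. Consequently

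$$
|G(\ell,0)|\le2y^{-3}\|\mathcal T(E)\|^{-1},
$$

and likewise at $-\ell$. By (15) and the resolvent identity, $\langle|G(\pm\ell,0)|\rangle$ is smaller than any power of $N$ for the true potential as well.

The true window Hamiltonian has norm at most $4N$. Write its propagator as a contour integral around the rectangle $|\operatorname{Re}z|\le8N$, $|\operatorname{Im}z|\le y$. On the vertical sides the Neumann series gives $|G(\pm\ell,0)|\le2^{-\ell}$. It follows that the amplitude at either end of the window, maximized over $t\le N^M$, has mean smaller than any power of $N$. By Duhamel's formula, so does the norm of the difference between the full and window evolutions.

Applying this to windows centered at each site $m$ with $|m-n_0|\le N/4$, we obtain

$$
\Big\langle\sup_{0\le t\le N^M}\|(X-n_0)U(t)\delta_m\|\Big\rangle\le|m-n_0|+\ell+1 .
$$

Summing with the weights $|\psi_m|$ gives (14), the other sites having negligible weight. This completes (II).

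For $1<\alpha<2$ and $\beta$ slightly above $\beta_c$, the flatness condition in (3) holds and yet there are no oscillations. So $D\ll F$ cannot be relaxed to $D\le F^{1-\nu}$ for any $\nu>0$.

We finally examine late times and the role of the packet width, which is the content of (III). We first show that, almost surely, the level differences $E_i-E_j$ with $i\ne j$ are all distinct. Consider the product of $E_i-E_j-E_k+E_l$ over distinct ordered pairs $(i,j)$ and $(k,l)$ with $i\ne j$ and $k\ne l$. It is symmetric in the eigenvalues, hence a polynomial in $\varepsilon$. Its part of highest degree is the same product with $E_n$ replaced by $\varepsilon_n$.

Each factor of the latter pairs $\varepsilon$ with a nonzero real vector of zero sum. Such a vector has a nonzero Fourier coefficient at some index between $1$ and $N/2$. After substituting (2), we thus have a Laurent polynomial in the variables $e^{i\phi_k}$ whose terms of highest total degree do not vanish. Its zero set has probability zero.

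Put $B=K+\varepsilon-\varepsilon_{n_0}$. Up to a constant, $H=B-F(X-n_0)$, so $X$ and $B/F$ have the same off-diagonal elements in the eigenbasis. If $d_j$ are the coefficients of $\psi$ in this basis, then

$$
\operatorname{Var}x=F^{-2}\sum_{j\ne k}|d_j|^2|d_k|^2|B_{jk}|^2 . \tag{17}
$$

By the equicontinuity noted above, $\|B\|$ stays bounded and $B\to K$ strongly, with sites counted from $n_0$. The clean ladder $K-FX$ has the simple eigenvalues $-Fm$ and the complete set of eigenvectors $w_m(n)=J_{m-n}(2/F)$. Each $w_m$ is an approximate eigenvector of the disordered chain, which therefore has an eigenvalue tending to $-Fm$.

The corresponding normalized eigenvectors $\varphi$ obey $F\|(X-n_0)\varphi\|\le|E|+\|B\|$. They are thus precompact, and they converge to $w_m$ up to a phase. Terms of (17) with an index outside a finite set $\mathcal S$ add up to at most $2F^{-2}\|B\|^2\sum_{j\notin\mathcal S}|d_j|^2$. This is small when $\mathcal S$ corresponds to a large range of $m$. Since $Kw_m=-w_{m-1}-w_{m+1}$, Eq. (5) follows.

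To compare with Ref. [3], let $W_\infty/F$ be the peak-to-peak excursion of a sinusoid with the variance (5). The Fourier series of $c_m$ is that of $\psi$ multiplied by $e^{-2i\sin p/F}$. Replacing $\sin p$ by $p$ shows that $c$ is a displaced Gaussian, up to an error $O(\sigma^{-3}/F)$ in norm. At fixed $F$, therefore,

$$
W_\infty=4\Big(\sum_m|c_mc_{m+1}|^2\Big)^{1/2}\sim\frac{4}{(2\sqrt\pi\,\sigma)^{1/2}}\approx\frac{2.12}{\sqrt\sigma}\qquad(\sigma\to\infty). \tag{18}
$$

This quantity depends neither on $\alpha$ nor on the sample, and it can be made arbitrarily small by broadening the packet. It cannot be the width of a band of extended states. For $\sigma=10$, the value mainly used in Ref. [3], the asymptotic formula gives about $0.67$. This is comparable to the value near 1 read off there from the envelope of the oscillations, which suggests that the agreement with the zero-field bandwidth came from the choice of packet.

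In summary, the acceleration theorem survives stationary, locally flat disorder as long as the mean-square force is small compared with the field, and this power of the field is optimal. For a $1/k^\alpha$ spectrum, the critical field scales as $N^{1-\alpha}$ for $1<\alpha<2$ and as $1/N$ for $\alpha\ge2$. At fixed field, full Bloch oscillations thus occur for every $\alpha>1$. The value $\alpha=2$ is where the critical orbit reaches the size of the sample. We have not described the motion on the critical line itself. The law (18) could be tested by varying the cloud width of weakly interacting atoms in tilted optical lattices, where damping by disorder has already been observed [19].

---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. **81**, 3735 (1998).

[3] F. Domínguez-Adame, V. A. Malyshev, F. A. B. F. de Moura, and M. L. Lyra, Phys. Rev. Lett. **91**, 197402 (2003).

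[4] E. Díaz *et al.*, arXiv:cond-mat/0605055.

[5] F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. **512**, 125 (2012), Sec. 16.

[6] B. Hetényi, L. M. Martelo, and A. Lászlóffy, arXiv:2604.06400.

[7] J. W. Kantelhardt, S. Russ, A. Bunde, S. Havlin, and I. Webman, Phys. Rev. Lett. **84**, 198 (2000); S. Russ, J. W. Kantelhardt, A. Bunde, and S. Havlin, Phys. Rev. B **64**, 134209 (2001).

[8] J. P. Santos Pires, N. A. Khan, J. M. Viana Parente Lopes, and J. M. B. Lopes dos Santos, arXiv:1903.02335. These authors identify $D$ as the effective disorder strength at zero field.

[9] T. Schulte *et al.*, arXiv:0707.3131. Dephasing in the Wannier–Stark basis, which underlies (III), is described there.

[10] M. Weiss, T. Kottos, and T. Geisel, arXiv:cond-mat/0005144.

[11] M. Aloisio, arXiv:2501.02692, and references therein.

[12] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

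[13] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

[14] S. A. Denisov, J. Approx. Theory **158**, 194 (2009); see also Y. Last and M. Lukic, arXiv:1702.05245.

[15] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000); I. Egorova, J. Michor, and G. Teschl, Inverse Problems **23**, 905 (2007).

[16] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed. (Cambridge, 1985), Chap. 7. The theorem gives almost sure uniform convergence when the amplitudes $b_k$ satisfy $\sum_kb_k^2(\ln k)^{1+\nu}<\infty$ for some $\nu>0$.

[17] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980); for background potentials, see D. Damanik and A. Gorodetski, arXiv:1510.07349.

[18] C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[19] S. Drenkelforth *et al.*, arXiv:0801.3437.
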